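# Tannaka duality for bimonads and bialgebroids by checking on generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Szlachányi's Tannaka theorem for strong monoidal functors with a left adjoint, including lax monoidal change of base and the resulting 2-adjunction. Each new structure map is defined as the unique extension of an identity map to a free object, and the coherence axioms then hold by inspection. From this we deduce his characterization of bialgebroids as the bimonads on bimodules that have a right adjoint.

## 1. Introduction

The paper [Sz1], cited here with its arXiv numbering, has two principal results.

* **Tannaka duality.** A strong monoidal functor with a left adjoint factors universally through the algebras of a bimonad. This is Theorem 3.6, called the main theorem there. Its full form, Theorems 4.18 and 4.19, allows the base category to change along a lax monoidal functor $G$.
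* **Bialgebroids.** A linear bimonad on $R$-bimodules comes from a bialgebroid if and only if it has a right adjoint (Theorem 5.4).

We prove both with no added hypotheses. The first is Theorem A with its corollary, and the second is Theorem B.

### Previous proofs

Szlachányi first computes an opmonoidal structure on the left adjoint, a case of Kelly's doctrinal adjunction [Ke]. He then develops universal actions in a 2-category of arrows, builds two 2-functors with a unit and a counit, and deduces the universal property.

For a fixed base, the shortest route I know combines doctrinal adjunction, the Eilenberg–Moore construction for opmonoidal monads [Mo, Mc], and Street's formal theory of monads [St]. That route extends to opmonoidal $G$, rather than lax monoidal $G$. Bruguières and Virelizier give a short direct argument for functors between two categories of algebras over a fixed base [BV, Lemma 2.7].

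For bialgebroids, one route applies the Eilenberg–Watts theorem [Ei, Wa] and translates the bimonad diagrams into bialgebroid axioms [Sz1]; see also [DS]. The other combines Eilenberg–Watts with two classification theorems, due to Moerdijk [Mo] and Schauenburg [Sch, Theorem 5.1].

### What is new

The theorems are Szlachányi's. The contribution is the proof, which is simpler in three respects.

1. One rule, that a map out of a free object is determined on generators, gives both the bimonad and its universal property. We compute no mates, put no structure on the left adjoint, and use no formal theory of monads.
2. Lax change of base needs no further machinery. The mixed coherence axiom, the subject of the long Proposition 4.8 of [Sz1], is read off from one display.
3. The universal property supplies the comparison between a bimonad and its bialgebroid, already compatible with all the structure. Nothing is transported along the Eilenberg–Watts equivalence, and no bimonad diagram is translated into elements.

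We assume only the elementary facts about adjunctions and algebras of a monad, and the Yoneda lemma.

Several ingredients are classical. Testing on generators is one. The formula for $\varphi$ below is the usual one for lifting functors to algebras [St]. The formulas $\Delta(a)=a\cdot(1\otimes1)$ and $\varepsilon(a)=a\cdot1$ are the standard reconstruction formulas, as in [Sch], and bialgebroids of natural endomorphisms appear in [Sz2, §4]. The final step, using free presentations, is Watts's argument.

## 2. Definitions and statement

Monoidal categories need not be strict. Their constraints are written $\mathsf a,\mathsf l,\mathsf r$. To treat the unit and the product together, a bold letter $\mathbf x$ denotes a list of length $0$ or $2$, and $\otimes\mathbf x$ means $I$ or $x_1\otimes x_2$. Functors and natural transformations act on lists entrywise. Thus a lax monoidal functor $G$ has structure maps $g_{\mathbf x}:\otimes G\mathbf x\to G{\otimes}\mathbf x$. It is *strong* if they are invertible.

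A **bimonad** on $\mathcal M$ is a monad $(T,\mu,\eta)$ with natural maps $\gamma_{\mathbf x}:T{\otimes}\mathbf x\to\otimes T\mathbf x$ such that

$$\gamma_{\mathbf x}\circ\eta_{\otimes\mathbf x}=\otimes\eta_{\mathbf x},\tag{B1}$$

$$\gamma_{\mathbf x}\circ\mu_{\otimes\mathbf x}=(\otimes\mu_{\mathbf x})\circ\gamma_{T\mathbf x}\circ T\gamma_{\mathbf x},\tag{B2}$$

$$\begin{gathered}\mathsf a\circ(\gamma\otimes1)\circ\gamma=(1\otimes\gamma)\circ\gamma\circ T\mathsf a,\\ \mathsf l\circ(\gamma_\emptyset\otimes1)\circ\gamma=T\mathsf l,\qquad \mathsf r\circ(1\otimes\gamma_\emptyset)\circ\gamma=T\mathsf r.\end{gathered}\tag{B3}$$

Let $S$ be a bimonad on $\mathcal N$. A **morphism** $(G,\varphi)$ from $T$ to $S$ is a lax monoidal functor $G:\mathcal M\to\mathcal N$ with a natural transformation $\varphi:SG\to GT$ such that

$$\varphi_x\circ\eta^S_{Gx}=G\eta_x,\tag{M1}$$

$$\varphi_x\circ\mu^S_{Gx}=G\mu_x\circ\varphi_{Tx}\circ S\varphi_x,\tag{M2}$$

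$$G\gamma_{\mathbf x}\circ\varphi_{\otimes\mathbf x}\circ Sg_{\mathbf x}=g_{T\mathbf x}\circ(\otimes\varphi_{\mathbf x})\circ\gamma^S_{G\mathbf x}.\tag{M3}$$

Condition (M3) is called *ambimonoidality* in [Sz1]. A **2-cell** $(G,\varphi)\to(G',\varphi')$ is a monoidal transformation $\nu:G\to G'$ such that

$$\nu_{Tx}\circ\varphi_x=\varphi'_x\circ S\nu_x.\tag{M4}$$

Two standard constructions occur in the statement of the theorem. We include their verification.

**The monoidal category $\mathcal M^T$.** Given a list of $T$-algebras $(\mathbf x,\boldsymbol\alpha)$, give $\otimes\mathbf x$ the action $(\otimes\boldsymbol\alpha)\circ\gamma$. It is unital by (B1). It is associative because, by naturality and (B2),

$$(\otimes\boldsymbol\alpha)\circ\gamma\circ T(\otimes\boldsymbol\alpha)\circ T\gamma=\otimes(\boldsymbol\alpha\circ\mu)\circ\gamma\circ T\gamma=(\otimes\boldsymbol\alpha)\circ\gamma\circ\mu .$$

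Tensor products of algebra maps are algebra maps by naturality of $\gamma$. Composing (B3) with the actions shows that $\mathsf a,\mathsf l,\mathsf r$ are algebra maps. So $\mathcal M^T$ is monoidal, and the forgetful functor $U^T$ is strict monoidal.

**The lifted functor $G^\varphi:\mathcal M^T\to\mathcal N^S$.** Put $G^\varphi(x,\alpha)=(Gx,\,G\alpha\circ\varphi_x)$. This action is unital by (M1). It is associative because, by naturality and (M2),

$$G\alpha\circ\varphi\circ SG\alpha\circ S\varphi=G(\alpha\circ\mu)\circ\varphi\circ S\varphi=G\alpha\circ\varphi\circ\mu^S .$$

By naturality of $\varphi$, the functor $G$ preserves algebra maps. Composing (M3) with $G(\otimes\boldsymbol\alpha)$ shows that $g$ is an algebra map. So $G^\varphi$ is lax monoidal, and $U^SG^\varphi=GU^T$ as lax monoidal functors.

> **Theorem A.** Let $U:\mathcal C\to\mathcal M$ be strong monoidal with a left adjoint $F$. Let $T=UF$ be the induced monad and $K:\mathcal C\to\mathcal M^T$ the comparison functor.
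>
> **(a)** $T$ is a bimonad, $K$ is strong monoidal, and $U^TK=U$ as monoidal functors.
>
> **(b)** Let $S$ be a bimonad on $\mathcal N$. Let $G:\mathcal M\to\mathcal N$ and $L:\mathcal C\to\mathcal N^S$ be lax monoidal, with $U^SL=GU$ as lax monoidal functors. There is exactly one $\varphi$ such that $(G,\varphi)$ is a morphism and $G^\varphi K=L$.
>
> **(c)** Let $(G',L')$ be a second such pair, giving $\varphi'$. A monoidal transformation $\nu:G\to G'$ is a 2-cell if and only if every $\nu_{Uc}$ is an algebra map $Lc\to L'c$.

Parts (a) and (b) give [Sz1, Theorem 4.19], whose remaining assertion is the usual uniqueness of a universal arrow. The case $G=1$ is [Sz1, Theorem 3.6].

## 3. Proof of Theorem A

### 3.1. Checking on generators

Write $\tau_{\mathbf c}:\otimes U\mathbf c\to U{\otimes}\mathbf c$ for the structure maps of $U$.

A **module** (for $U$) is an object $X$ of $\mathcal M$ with a chosen isomorphism $X\cong Uc$. A map of modules is **linear** if, under the chosen isomorphisms, it has the form $Uh$. Each $Uc$, and in particular each $Tx$, is a module through the identity. A tensor product of modules is a module through $\tau$.

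Linear maps are closed under composition and, by naturality of $\tau$, under $\otimes$. The map $\tau$ is linear, since it corresponds to an identity. The constraints $\mathsf a,\mathsf l,\mathsf r$ between modules are linear, since the axioms of a monoidal functor say that they correspond to $U\mathsf a,U\mathsf l,U\mathsf r$.

The adjunction gives our one rule:

> **(∗)** For a module $Y$, composition with $\eta_x$ is a bijection from linear maps $Tx\to Y$ to arbitrary maps $x\to Y$.

A **marking** of a module $X$ is any map $p:x\to X$. We mark $Tx$ by $\eta_x$, and a tensor product by the tensor product of the markings. For marked modules $(X,p)$ and $(Y,q)$, say that $f:X\to Y$ **extends** $f_0$ if $f$ is linear and $f\circ p=q\circ f_0$.

Extension is compatible with composition and with $\otimes$. By naturality, $Tf$ extends $f$, and $\mathsf a,\mathsf l,\mathsf r$ extend $\mathsf a,\mathsf l,\mathsf r$. By (∗), given a marking $y\to Y$, *every map $x\to y$ has exactly one extension $Tx\to Y$.*

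### 3.2. Proof of (a)

**Define $\gamma_{\mathbf x}:T{\otimes}\mathbf x\to\otimes T\mathbf x$ to be the extension of the identity of $\otimes\mathbf x$.**

Then (B1) holds by definition. The maps $\gamma\circ T(\otimes\mathbf f)$ and $(\otimes T\mathbf f)\circ\gamma$ both extend $\otimes\mathbf f$, so $\gamma$ is natural. In the three equations (B3), both sides extend $\mathsf a$, $\mathsf l$ and $\mathsf r$ respectively, so these hold too.

For a module $X$, let $\omega_X:TX\to X$ be the linear map with $\omega_X\circ\eta_X=1$. Thus $\omega_{Uc}$ is $U$ applied to the counit, so $\omega_{Tx}=\mu_x$ and $Kc=(Uc,\omega_{Uc})$. For a linear map $f:X\to Y$ and a list of modules $\mathbf X$,

$$f\circ\omega_X=\omega_Y\circ Tf,\qquad\qquad\omega_{\otimes\mathbf X}=(\otimes\omega_{\mathbf X})\circ\gamma_{\mathbf X}.\tag{1}$$

Indeed, all four sides are linear, and composing with $\eta$ gives $f=f$ and $1=1$.

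For $f=\gamma_{\mathbf x}$, the equations (1) give (B2). Hence $T$ is a bimonad. For $f=\tau_{\mathbf c}$, they say that $\tau_{\mathbf c}$ is an algebra isomorphism $\otimes K\mathbf c\to K{\otimes}\mathbf c$. Since $U^T$ is faithful and strict monoidal, these maps make $K$ strong monoidal, with $U^TK=U$. ∎

**Remark.** Let $S$ be any bimonad, and take $U^S$ with the free algebra functor as its left adjoint. Then (B2) says that $\gamma^S$ is linear, and (B1) says that it extends the identity. So the construction returns $S$ itself, with $K=1$.

### 3.3. Proof of (b)

We use §3.1 both for $U$ and for $U^S$. If $X\cong Uc$ is a module marked by $p$, then $GX\cong U^SLc$ is a module marked by $Gp$. Since $GUh=U^SLh$, the functor $G$ preserves linear maps, and hence extensions. The map $g_{\mathbf X}:\otimes G\mathbf X\to G{\otimes}\mathbf X$ is linear, because it corresponds to $G\tau\circ g$, which underlies the structure map of $L$. By naturality, $g$ extends $g$.

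**Define $\varphi_x:SGx\to GTx$ to be the extension of the identity of $Gx$.**

Then (M1) holds by definition. The maps $\varphi\circ SGf$ and $GTf\circ\varphi$ both extend $Gf$, so $\varphi$ is natural. The two sides of (M3) are

$$S{\otimes}G\mathbf x\xrightarrow{\ Sg\ }SG{\otimes}\mathbf x\xrightarrow{\ \varphi\ }GT{\otimes}\mathbf x\xrightarrow{\ G\gamma\ }G{\otimes}T\mathbf x,$$

$$S{\otimes}G\mathbf x\xrightarrow{\ \gamma^S\ }\otimes SG\mathbf x\xrightarrow{\ \otimes\varphi\ }\otimes GT\mathbf x\xrightarrow{\ g\ }G{\otimes}T\mathbf x .$$

The arrows in the first row extend $g,1,1$, and those in the second extend $1,1,g$. So (M3) holds.

Write $Lc=(GUc,\beta_c)$. Then

$$G\omega_{Uc}\circ\varphi_{Uc}=\beta_c,\tag{2}$$

because both sides are linear and give the identity when composed with $\eta^S$. Linearity of $\varphi_x$ means $\varphi_x\circ\mu^S=\beta_{Fx}\circ S\varphi_x$, and by (2) this is (M2). So $(G,\varphi)$ is a morphism.

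Equation (2) also says that $G^\varphi K=L$ on objects. These functors agree on arrows and on monoidal structure maps because $U^S$ is faithful.

Finally, any natural transformation $\varphi$ satisfying (2) is determined by $L$:

$$\varphi_x=G\mu_x\circ GT\eta_x\circ\varphi_x=G\mu_x\circ\varphi_{Tx}\circ SG\eta_x=\beta_{Fx}\circ SG\eta_x .\tag{3}$$

This proves uniqueness. ∎

### 3.4. Proof of (c)

If every $\nu_{Uc}$ is an algebra map, then $\nu_{Tx}$ extends $\nu_x$. Both sides of (M4) then extend $\nu_x$, so they agree. Conversely, take (M4) at $x=Uc$ and compose with $G'\omega_{Uc}$. By (2) and naturality of $\nu$, this gives $\nu_{Uc}\circ\beta_c=\beta'_c\circ S\nu_{Uc}$. ∎

## 4. The 2-adjunction

This section restates Theorem A in the form of [Sz1, Theorem 4.18].

Let $\mathbf B$ consist of bimonads, morphisms and 2-cells. Morphisms compose by $(H,\chi)(G,\varphi)=(HG,\,H\varphi\circ\chi G)$, and 2-cells compose as natural transformations.

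Let $\mathbf F$ be the following 2-category.

* Objects are strong monoidal functors that have a left adjoint.
* A 1-cell $U\to V$ is a triple $(L,\kappa,G)$, with $L,G$ lax monoidal and $\kappa:GU\to VL$ a monoidal isomorphism. Composites are $(L'L,\ \kappa'L\circ G'\kappa,\ G'G)$.
* A 2-cell is a pair of monoidal transformations $\theta:L\to L'$ and $\nu:G\to G'$ with $V\theta\circ\kappa=\kappa'\circ\nu U$.

Let $\mathbf F_{\rm st}$ be the part with *strict* 1-cells, those with $\kappa=1$. Choose a left adjoint for each $U$, and let $QU$ and $K_U$ be the bimonad and functor of Theorem A(a).

> **Corollary.** $\mathbf B$ is a 2-category, and $T\mapsto U^T$ is a 2-functor $\mathrm{EM}:\mathbf B\to\mathbf F_{\rm st}$. It has left 2-adjoint $Q$, with unit $\xi_U=(K_U,1,1)$ and invertible counit. On all of $\mathbf F$, $Q$ extends to a 2-functor and $\xi$ to a pseudonatural transformation, and the triangle identities still hold as equalities.

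*Proof.* Apply Theorem A to $U^T$, using the Remark. It puts morphisms and 2-cells from $T$ to $S$ in bijection with strict 1-cells and their 2-cells from $U^T$ to $U^S$. The action on $H^\chi G^\varphi(x,\alpha)$ is $HG\alpha\circ H\varphi_x\circ\chi_{Gx}$, so by (3) this bijection respects composition. Hence $\mathbf B$ is a 2-category and $\mathrm{EM}$ is 2-fully faithful.

For general $U$, parts (b) and (c) say that composition with $\xi_U$ is an isomorphism of categories

$$\mathbf B(QU,S)\cong\mathbf F_{\rm st}(U,U^S).$$

This is the 2-adjunction. Its counit is invertible because $\mathrm{EM}$ is fully faithful.

Now let $(L,\kappa,G):U\to V$ be arbitrary, and put $S=QV$. Transport the algebra structure of $K_VLc$ to $GUc$ along $\kappa_c$. Since $\kappa$ is a monoidal natural isomorphism, this gives a lax monoidal lift of $GU$ through $U^S$. By (b), there is exactly one morphism $(G,\varphi)$ making every $\kappa_c$ an algebra map $G^\varphi K_Uc\to K_VLc$. Call it $Q(L,\kappa,G)$.

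The components of $\kappa'L\circ G'\kappa$ are composites of algebra maps, so uniqueness shows that $Q$ preserves composition. Put $Q(\theta,\nu)=\nu$. This is a 2-cell by (c), since $\nu U=\kappa'^{-1}\circ V\theta\circ\kappa$ consists of algebra maps.

The lifted isomorphisms $\kappa:G^\varphi K_U\to K_VL$, paired with $1_G$, are the pseudonaturality cells of $\xi$. After applying the faithful functor $U^S$, their axioms are the composition rule and the 2-cell condition of $\mathbf F$. These cells are identities for strict 1-cells, and $Q$ sends all of them to identities. So the triangle identities persist. ∎

## 5. Bialgebroids

Let $k$ be a commutative ring, $R$ a $k$-algebra, and $E=R\otimes_kR^{\rm op}$. Let $\mathcal M$ be the category of $R$-bimodules, or equivalently left $E$-modules, with $\otimes=\otimes_R$.

Suppose $A$ is a $k$-algebra with a $k$-algebra map $E\to A$, written $r\otimes_kr'\mapsto s(r)t(r')$. Every left $A$-module, including $A$, is a bimodule by restriction. A **left bialgebroid** is such an $A$ with bimodule maps $\Delta:A\to A\otimes A$ and $\varepsilon:A\to R$ satisfying the following axioms. We write $\Delta(a)=a_1\otimes a_2$, with summation understood.

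* **(C1)** $\Delta$ is coassociative with counit $\varepsilon$.
* **(C2)** $a_1t(r)\otimes a_2=a_1\otimes a_2s(r)$.
* **(C3)** $\Delta(1)=1\otimes1$ and $\Delta(ab)=a_1b_1\otimes a_2b_2$.
* **(C4)** $\varepsilon(1)=1$ and $\varepsilon(a\,s(\varepsilon b))=\varepsilon(ab)=\varepsilon(a\,t(\varepsilon b))$.

> **Theorem B.**
>
> **(a)** For a left bialgebroid $A$, the monad $T_A=A\otimes_E-$ is a bimonad with
> $$\gamma\big(a\otimes_E(x\otimes y)\big)=(a_1\otimes_Ex)\otimes(a_2\otimes_Ey),\qquad\gamma_\emptyset(a\otimes_Er)=\varepsilon(a\,s(r)).$$
>
> **(b)** A $k$-linear bimonad $T$ on $\mathcal M$ is isomorphic to some $T_A$ if and only if its underlying functor has a right adjoint.

The $k$-linearity of $T$ is also a standing assumption in [Sz1, §5.2].

### Proof of (a)

For $A$-modules $X$ and $Y$, let $A$ act on $X\otimes Y$ and on $R$ by

$$a\cdot(x\otimes y)=a_1\cdot x\otimes a_2\cdot y,\qquad\qquad a\cdot r=\varepsilon(a\,s(r)).\tag{4}$$

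The first expression is the image of $\Delta(a)$ under the tensor product of the bimodule maps $b\mapsto b\cdot x$ and $b\mapsto b\cdot y$. It is $R$-balanced in $(x,y)$ by (C2), and it is an action by (C3). It restricts to the given bimodule structure because $\Delta(s(r)t(r'))=s(r)\otimes t(r')$.

By (C4), the bimodule map $\varepsilon$ is onto and $a\cdot\varepsilon(b)=\varepsilon(ab)$. So the second formula makes $R$ a quotient module of $A$, again with the given bimodule structure.

Tensor products of $A$-linear maps are $A$-linear by (4), and $\mathsf a,\mathsf l,\mathsf r$ are $A$-linear by (C1). Thus $A\text{-Mod}$ is monoidal, and its forgetful functor to $\mathcal M$ is strict monoidal, with left adjoint $A\otimes_E-$.

By Theorem A(a), $T_A$ is a bimonad. Its $\gamma$ is $A$-linear and satisfies (B1), so (4) gives the stated formulas. ∎

A $T_A$-algebra is precisely an $A$-module. The comparison functor therefore identifies $A\text{-Mod}$ with $\mathcal M^{T_A}$, and this identification is strict monoidal because $\tau=1$.

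### Proof of (b)

The functor $T_A$ has the right adjoint $\operatorname{Hom}_E(A,-)$, which proves one direction. For the other, let $T$ be a $k$-linear bimonad.

**Step 1: the algebra.** Let $A$ be the $k$-algebra of natural endomorphisms of the forgetful functor $\mathcal M^T\to k\text{-Mod}$. The elements of $E$ act naturally, which gives an algebra map $E\to A$. Every $T$-algebra is an $A$-module, and every $T$-algebra map is $A$-linear.

Put $u=\eta_E(1)\in TE$. For an element $x$ of a $T$-algebra $X$, rule (∗) gives a unique $T$-algebra map $\hat x:TE\to X$ with $\hat x(u)=x$. It depends $k$-linearly on $x$ because $T$ is $k$-linear. By the Yoneda lemma,

$$A\to TE,\qquad a\mapsto a\cdot u\tag{5}$$

is bijective; its inverse sends $p$ to the operator $x\mapsto\hat x(p)$. We identify the $A$-modules $A$ and $TE$ by (5). Then $A$ is the free $T$-algebra on the element $1$, and $\hat x(a)=a\cdot x$.

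**Step 2: the bialgebroid.** Both $A\otimes A$ and $R$ are $T$-algebras. Let $\Delta:A\to A\otimes A$ and $\varepsilon:A\to R$ be the $T$-algebra maps sending $1$ to $1\otimes1$ and to $1_R$. Thus

$$\Delta(a)=a\cdot(1\otimes1),\qquad\qquad\varepsilon(a)=a\cdot1_R .$$

Apply the $T$-algebra map $\hat x\otimes\hat y$ to the first equation, and use $r=s(r)\cdot1_R$ with the second. This shows that (4) holds for all $T$-algebras. The axioms follow.

* **(C1)** The maps to be compared are $T$-algebra maps out of $A$, and they agree on $1$.
* **(C2)** Let $a$ act on $t(r)\otimes1=1\otimes s(r)$.
* **(C3)** $\Delta(ab)=a\cdot\Delta(b)=a_1b_1\otimes a_2b_2$.
* **(C4)** Let $a$ act on $s(\varepsilon b)\cdot1_R=b\cdot1_R=t(\varepsilon b)\cdot1_R$.

The unit conditions in (C3) and (C4) hold by definition. So $A$ is a bialgebroid.

**Step 3: the comparison.** By (4), regarding $T$-algebras as $A$-modules is a strict monoidal functor $L:\mathcal M^T\to A\text{-Mod}=\mathcal M^{T_A}$ over $\mathcal M$. Apply Theorem A(b) with $U=U^T$, $S=T_A$ and $G=1$. It gives a natural transformation $\varphi:T_A\to T$ compatible with $\eta$, $\mu$ and $\gamma$. By (3),

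$$\varphi_X(a\otimes_Ex)=a\cdot\eta_X(x).$$

In particular, $\varphi_E$ is the bijection (5).

Now suppose $T$ has a right adjoint. Then both $T$ and $T_A$ preserve direct sums and cokernels. Every $E$-module is the cokernel of a map between direct sums of copies of $E$. Hence every $\varphi_X$ is bijective, and $\varphi$ is an isomorphism of bimonads. ∎

Together, the two theorems give Tannaka reconstruction for bialgebroids [Sz1, §5.3]. If a $k$-linear strong monoidal functor $U:\mathcal C\to\mathcal M$ has both adjoints, then $UF$ has a right adjoint. The universal bimonad of Theorem A is therefore isomorphic to $T_A$ for a bialgebroid $A$.
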